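\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[problem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lcm}{lcm}

\title{Existential length universality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a given NFA accept all words of some length?
Gawrychowski, Lange, Rampersad, Shallit, and Szyku{\l}a proved that this problem is NEXPTIME-complete and that the least such length can be doubly exponential.
We give a short proof of both statements.
In place of their programming language for automata, it uses one cyclic counter running beside an ordinary Turing machine.
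The construction produces regular expressions, so it also answers a question that they left open: for regular expressions, too, the problem is NEXPTIME-complete and the least length can be doubly exponential.
All of this holds over a binary alphabet.
\end{abstract}

\section{Introduction}

A language $L\subseteq\Sigma^*$ is universal if it contains every word.
Testing this is PSPACE-complete for NFAs and for regular expressions, because a short expression can describe all words that fail to encode a computation~\cite{MS72,SM73}.
Gawrychowski, Lange, Rampersad, Shallit, and Szyku{\l}a~\cite{GLRSS} studied the variant in which universality is required at just one length.

\begin{problem}[Existential length universality]\label{pbm:elu}
The input is an NFA or a regular expression $M$ over a fixed alphabet $\Sigma$.
Decide whether $\Sigma^\ell\subseteq L(M)$ for some $\ell\ge0$.
\end{problem}

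\begin{definition}
An integer $\ell\ge 0$ with $\Sigma^\ell\subseteq L(M)$ is a \emph{universality length} of $M$.
The least one, if there is any, is the \emph{minimal universality length}.
\end{definition}

\subsection{Motivation}

The main theorem of~\cite{GLRSS} solves a problem posed in 2009.
It says that Problem~\ref{pbm:elu} is NEXPTIME-complete for NFAs, even binary ones, and that the minimal universality length can be doubly exponential in the number of states.

The only proof we know of is the original one, and it is long.
It builds a programming language out of six basic NFA gadgets and several control structures.
In this language it implements addition, multiplication, a primality test, and the enumeration of primes.
Two more gadgets equalize the lengths of computations, and the reduction then passes through a logic of divisibility formulas.
The gadgets exploit the freedom of an arbitrary transition graph, and the case of regular expressions is left open in~\cite[Section~4]{GLRSS}.

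\subsection{Contribution}

Section~\ref{sec:nfa} proves the theorem without this machinery.
Two observations make that possible.
First, in the classical encoding of computations by words, every step takes the same number of letters, and a step may be any regular relation.
In particular, one step can update a whole binary counter and also advance a Turing machine.
Second, to test the number of steps modulo $m$, we may guess the residue at the start.
An ordinary Turing machine examines the guess once, while the counter checks that it is right.
The running time of the machine is irrelevant, because any pattern of residues recurs at arbitrarily large times.
So we never program arithmetic in an automaton, and we never time a subroutine.

Section~\ref{sec:re} draws the conclusions for regular expressions.
Table~\ref{tab:summary} compares the results.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.4}
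\caption{NFAs with $q$ states and regular expressions (REs) of size $s$. The lengths shown are minimal universality lengths attained by examples.}\label{tab:summary}
\begin{tabular}{|l|c|c|}\hline
 & \textbf{In \cite{GLRSS}} & \textbf{Here}\\\hline
NFA, complexity & NEXPTIME-complete & NEXPTIME-complete\\\hline
NFA, length & $e^{2^{q/11}(1+o(1))}$, 15 letters & $e^{\Omega(2^{q/6})}$, 9 letters\\\hline
RE, complexity & PSPACE-hard, in NEXPTIME & NEXPTIME-complete\\\hline
RE, length & $2^{\Omega(s)}$ & $2^{2^{\Omega(s)}}$\\\hline
\end{tabular}
\end{table}

Several ideas are borrowed.
Describing invalid computations by an expression is due to Meyer and Stockmeyer~\cite{MS72}, and regular step relations are the usual setting of regular model checking~\cite{BJNT}.
Storing a certificate in the residues of a length goes back to~\cite{SM73}.
Residues modulo exponentially many primes also occur in lower bounds for Presburger arithmetic~\cite{Gradel,Haase} and for one-counter and timed automata~\cite{GHOW,BO}.
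From~\cite{GLRSS} we keep the overall plan: the length encodes an exponential table, and a rejected word chooses moduli that expose an error in it.
The least-common-multiple example, the parallel execution of two processes, and the device of rejecting all prefixes of valid computations appear there as well.

Our theorems use no result of~\cite{GLRSS}.
Beyond textbook facts, they rely only on the NEXPTIME-hardness of tiling an exponential square and on two Chebyshev-type estimates, each stated where it is needed.

Regular expressions use only union, concatenation, and star.
A set of letters abbreviates their union, and $\Sigma^n$ is written out as $n$ factors.
An expression of size $s$ converts in polynomial time to an NFA with $O(s)$ states, so lower bounds for expressions carry over to NFAs.
As in~\cite{GLRSS}, block coding lets us work over any fixed alphabet.

\begin{lemma}\label{lem:binary}
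Fix $\Sigma$ and $b\ge1$ with $2^b\ge|\Sigma|$.
An expression $E$ over $\Sigma$ can be turned in polynomial time into a binary expression of size $O(|E|)$ whose universality lengths are exactly those of $E$ multiplied by~$b$.
\end{lemma}
\begin{proof}
Fix a surjection $h\colon\{0,1\}^b\to\Sigma$ and replace each letter $a$ by the union of the words in $h^{-1}(a)$.
The new expression matches exactly the words $x_1\cdots x_\ell$, with $x_i\in\{0,1\}^b$, for which $E$ matches $h(x_1)\cdots h(x_\ell)$.
\end{proof}

\section{The case where $M$ is an NFA}\label{sec:nfa}

The upper bounds are easy, and we recall the argument of~\cite{GLRSS}.

\begin{proposition}\label{pro:upper}
Problem~\ref{pbm:elu} for NFAs is in NEXPTIME.
The minimal universality length of a $q$-state NFA, if it exists, is less than $2^{2^q}$.
\end{proposition}
\begin{proof}
Determinize the NFA, obtaining $N=2^q$ states, and let $B$ be the Boolean adjacency matrix of the result.
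The set of states reached by the words of length $\ell$, viewed as a vector, is $X_\ell=X_0B^\ell$.
We ask whether some $X_\ell$ contains only final states.
As $X_\ell$ determines $X_{\ell+1}$, every value of this sequence occurs at an index below $2^N$.
Guess the $N$ bits of such an index and compute $X_\ell$ by repeated squaring, in time polynomial in $N$.
\end{proof}

\subsection{Runs as words}

For words $u,v\in\Gamma^*$ of equal length, let $u\otimes v$ be the word over $\Gamma\times\Gamma$ with \emph{upper} track $u$ and \emph{lower} track $v$.
A \emph{system} consists of
\begin{itemize}
\item a finite alphabet $\Gamma$, whose words we call \emph{rows};
\item a relation $\to$ between rows of equal length such that $R=\{u\otimes v: u\to v\}$ is regular;
\item a regular set of \emph{good} rows.
\end{itemize}
A \emph{start set} is a product $S=\Gamma_1\Gamma_2\cdots\Gamma_n$, given by subsets $\Gamma_i\subseteq\Gamma$.
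A \emph{run} is a finite or infinite sequence $u_0\to u_1\to\cdots$ with $u_0\in S$.
An integer $t\ge1$ is a \emph{good time} if every run of exactly $t$ steps ends in a good row.

Let $\Sigma$ consist of the pairs that occur in words of $R$, together with the pair $(\#,\#)$, where $\#\notin\Gamma$.
We abbreviate this last letter to $\#$.

\begin{lemma}\label{lem:runs}
Fix a system.
Given a start set $S=\Gamma_1\cdots\Gamma_n$ that admits an infinite run, we can construct in polynomial time an expression $E$ over $\Sigma$, of size $O(n)$, whose universality lengths are exactly the numbers $(n+1)t$ with $t$ a good time.
Moreover, $L(E)$ has an NFA with $(|\Gamma|+2)n+O(1)$ states.
\end{lemma}
\begin{proof}
Put $\Gamma_{n+1}=\{\#\}$.
Each $w\in\Sigma^*$ factors uniquely as $z_1\#\cdots z_j\#z$, where $j\ge0$ and the words $z_1,\dots,z_j,z$ contain no $\#$.
Call $z_1,\dots,z_j$ the \emph{blocks} of $w$.
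We make $E$ match $w$ exactly when at least one of the following holds:
\begin{enumerate}
\item[(a)] for some $i\le\min(n+1,|w|)$, the upper symbol at position $i$ is not in $\Gamma_i$;
\item[(b)] for some $i\le|w|-n-1$, the lower symbol at position $i$ differs from the upper symbol at position $i+n+1$;
\item[(c)] some block is not in $R$;
\item[(d)] $w$ ends with $\#$, and the lower track of its last block is a good row.
\end{enumerate}
Conditions (c) and (d) define regular languages that do not depend on $S$, so they have expressions and NFAs of constant size.
Conditions (a) and (b) are expressed by
\[
\bigl(B_1+\Sigma(B_2+\cdots+\Sigma(B_{n+1})\cdots)\bigr)\Sigma^*
\qquad\text{and}\qquad
\sum_{a\in\Gamma\cup\{\#\}}\Sigma^*D_a\Sigma^nU_a\Sigma^* .
\]
Here $B_i$ is the set of letters with upper symbol outside $\Gamma_i$, $D_a$ is the set with lower symbol $a$, and $U_a$ is the set with upper symbol other than $a$.
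Apart from $O(1)$ states, an NFA needs one chain of $n+1$ states for (a) and $|\Gamma|+1$ such chains for (b).
This gives the size bounds.

The \emph{code} of a run $u_0\to u_1\to\cdots$ is the word $(u_0\otimes u_1)\#(u_1\otimes u_2)\#\cdots$, with one block per step.
No prefix of a code satisfies (a), (b), or (c).
If $\ell$ is not a positive multiple of $n+1$, take the prefix of length $\ell$ of the code of an infinite run.
It does not end with $\#$, so it is not matched.

Now let $w$ have length $(n+1)t$ with $t\ge1$, and suppose that (a), (b), and (c) all fail.
Since (a) fails, $w$ begins with $(u_0\otimes u_1)\#$ for some $u_0\in S$ and $u_1\in\Gamma^n$.
Since (b) fails, a segment $(u_{j-1}\otimes u_j)\#$ that does not end $w$ is followed by a segment $(u_j\otimes u_{j+1})\#$.
Since (c) fails, $u_{j-1}\to u_j$ for every $j$.
Thus $w$ is the code of a run of $t$ steps.
In view of (d), the unmatched words of length $(n+1)t$ are exactly the codes of the $t$-step runs whose last row is not good.
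\end{proof}

\subsection{A doubly exponential minimal universality length}

A \emph{counter} is a row over $\{0,1\}^2$.
We read its two tracks as integers $y$ and $c$, with the least significant bit first, and define
\[
(y,c)\to(y,c-1)\quad\text{if }c>0,\qquad\qquad (y,0)\to(y,y).
\]
This relation is regular.
Indeed, $c'=c-1$ means that
$c\otimes c'\in\binom01^*\binom10\bigl(\binom00+\binom11\bigr)^*$,
and the other conditions are checked letter by letter.
With $n$ bits per track, $1\le m\le2^n$, and $0\le r<2^n$,
\begin{equation}\label{eq:counter}
\text{the counter started at $(m-1,r)$ has $c=0$ after $t$ steps}\iff t\in r+m\mathbb N,
\end{equation}
where $\mathbb N=\{0,1,2,\dots\}$.

\begin{theorem}\label{thm:long}
For every $n\ge1$, there are an expression of size $O(n)$ and an NFA with $6n+O(1)$ states, both over $9$ letters, with minimal universality length
\[
(n+1)\cdot\lcm(1,2,\dots,2^n).
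\]
Hence the minimal universality length of a $q$-state NFA can be $e^{\Omega(2^{q/6})}$ over $9$ letters, and $2^{2^{\Omega(q)}}$ over two letters.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:runs} to counters.
The start set consists of all counters $(y,0)$ of length $n$, and a row is good if $c=0$.
By~\eqref{eq:counter}, a time is good if and only if it is divisible by every $m\le2^n$.
We have $|\Gamma|=4$, and $|\Sigma|=8+1$ because the bits of $y$ never change.
The last sentence of the theorem follows from Lemma~\ref{lem:binary} and the bound $\lcm(1,\dots,N)\ge2^N$ for $N\ge7$~\cite{Nair}.
\end{proof}

\subsection{Testing the residues of the length}

We now run a Turing machine beside the counter.

\begin{lemma}\label{lem:residues}
Fix a deterministic linear-space algorithm $A$ that halts on every input $(x,m,r)$, where $x$ is a binary word and $m,r$ are integers in binary.
Given $x$, and $n>|x|$ in unary, we can construct in polynomial time an expression over a fixed alphabet that has a universality length if and only if some $t\in\mathbb N$ satisfies
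\begin{equation}\label{eq:test}
A\text{ accepts }(x,\,m,\,t\bmod m)\quad\text{for all }1\le m\le2^n .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $A$ accepts whenever $r\ge m$, as this does not affect~\eqref{eq:test}.
Implement $A$ by a deterministic one-tape Turing machine whose input occupies $n$ cells, with the first and last cells marked.
Three tracks hold $x$ padded with blanks, the $n$ bits of $m-1$, and the $n$ bits of $r$.
Since $A$ uses $O(n)$ space, a large enough fixed tape alphabet keeps the machine within these cells.
Write a configuration as a word of length $n$, attaching the state to the scanned cell, and let a halting configuration be its own successor.
The successor relation is regular, because a move changes only the scanned cell and one neighbour, according to a finite table.

The rows of our system are the triples $(y,c,C)$, with a counter $(y,c)$ and a configuration $C$ on parallel tracks.
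A step advances both, so it is a conjunction of two regular conditions.
A row is good if $c\ne0$ or $C$ is accepting.
This system depends only on $A$.
The start rows are
\[
\bigl(m-1,\ r,\ \text{the initial configuration on }(x,m,r)\bigr),\qquad 1\le m\le2^n,\quad 0\le r<2^n .
\]
For given $x$ and $n$, the symbol at each position is determined by the bits of $m-1$ and $r$ at that position, and all these bits are arbitrary.
So the start rows form a product $\Gamma_1\cdots\Gamma_n$.
Each of them has a unique infinite run.
By Lemma~\ref{lem:runs}, it remains to show that a good time exists if and only if~\eqref{eq:test} has a solution.

By~\eqref{eq:counter}, a time $t$ is good if and only if the machine accepts $(x,m,r)$ within $t$ steps for every start row with $t\in r+m\mathbb N$.
Taking $r=t\bmod m$ shows that a good time satisfies~\eqref{eq:test}.

Conversely, let $t$ satisfy~\eqref{eq:test}.
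Adding a multiple of $(2^n)!$ to $t$ preserves~\eqref{eq:test}.
We may therefore assume that $t$ exceeds the running time of the machine on each of the finitely many start rows.
If $t\in r+m\mathbb N$, then $r=t\bmod m$ or $r\ge m$, and in both cases the machine accepts.
So $t$ is good.
\end{proof}

\subsection{Reduction from tiling}

An instance $x$ of \emph{exponential tiling} lists a set of tiles $T=\{0,\dots,d-1\}$, relations $H,V\subseteq T^2$, two tiles $a_I,a_F$, and an integer $k$ in unary.
In particular, $d,k\le|x|$.
The question is whether some map $\tau\colon\{0,\dots,2^k-1\}^2\to T$ satisfies all the \emph{constraints}
\begin{gather*}
\tau(0,0)=a_I,\qquad \tau(2^k-1,2^k-1)=a_F,\\
(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V,
\end{gather*}
where the second line ranges over the pairs of adjacent cells of the square.
This problem is a standard restatement of acceptance by a nondeterministic Turing machine in exponential time, and it is NEXPTIME-hard~\cite{Boas}; see also~\cite{Schwarzentruber}.

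\begin{theorem}\label{thm:main}
Existential length universality (Problem~\ref{pbm:elu}) is NEXPTIME-hard for binary regular expressions.
Consequently, it is NEXPTIME-complete for NFAs, even over a binary alphabet.
\end{theorem}
\begin{proof}
Let $x$ be a tiling instance, and let $p(s)$ be the $s$th prime.
Give the cell $(i,j)$ the prime $p_{ij}=p(d+2^ki+j)$.
These primes are distinct and larger than $d$.
For $t\in\mathbb N$, define
\[
\tau_t(i,j)=(t\bmod p_{ij})\bmod d .
\]
By the Chinese remainder theorem, every map from the square to $T$ equals $\tau_t$ for some $t$.

A constraint mentions one or two cells; call the product of their primes its \emph{modulus}.
Whether $\tau_t$ satisfies a constraint of modulus $m$ depends only on $t\bmod m$.
We have $p(s)<s(\ln s+\ln\ln s)$ for $s\ge6$~\cite{RS}, and so $p(s)\le2s^2$ for all $s\ge1$.
As $d+2^ki+j\le2^{2|x|+1}$, every modulus is at most $2^n$, where $n=8|x|+6$.

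Let $A$ reject $(x,m,r)$ if $\tau_r$ violates some constraint of modulus $m$, and accept otherwise.
It can go through the constraints one at a time, finding the primes of each by counting upwards with trial division.
This requires a constant number of integers of linear bit length, so $A$ runs in linear space.

For this algorithm, condition~\eqref{eq:test} says precisely that $\tau_t$ satisfies all the constraints.
Lemmas~\ref{lem:residues} and~\ref{lem:binary} thus give, in polynomial time, a binary expression that has a universality length if and only if $x$ has a tiling.
Converting it to an NFA proves hardness for NFAs, and Proposition~\ref{pro:upper} gives membership in NEXPTIME.
\end{proof}

\section{The case where $M$ is a regular expression}\label{sec:re}

The open question in~\cite[Section~4]{GLRSS} asks for the complexity of Problem~\ref{pbm:elu} for regular expressions, and for the largest minimal universality length that an expression of a given size can have.
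We can now answer the first part, and the second up to the constant in the top exponent.

\begin{theorem}
Existential length universality for regular expressions is NEXPTIME-complete, even over a binary alphabet.
Among the binary expressions of size at most $s$ that have a universality length, the largest minimal universality length is $2^{2^{\Theta(s)}}$.
\end{theorem}
\begin{proof}
For both upper bounds, convert the expression to an NFA with $O(s)$ states and apply Proposition~\ref{pro:upper}.
Hardness is Theorem~\ref{thm:main}.
For $n\ge3$, Theorem~\ref{thm:long} and Lemma~\ref{lem:binary} give a binary expression of size $O(n)$ with minimal universality length at least $2^{2^n}$.
\end{proof}

\end{document}
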